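\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{disc}[thm]{Discussion}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\KO}{\widetilde{\mathrm{KO}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The exact range of the Bott--Thom decomposition]
{Affine bundles, Hopf bundles and the exact range of the Bott--Thom decomposition}
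\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W\to X$ be any Euclidean bundle of rank $n+1$ over a finite complex. We show
that a vector bundle of rank $p$ over the sphere bundle $\Sph(W)$ is, without
stabilization, the image of a projection which is affine along the fibres,
provided that $\dim X$ does not exceed an explicit bound. We determine the best
possible bound for all $n$ and all $p>\max\{n,15\}$.

For $n$ divisible by four we also obtain an unstable form, with optimal range,
of the decomposition theorem of Eschenburg and Hanke.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Atiyah, Bott and Shapiro \cite{ABS}, every vector bundle over a
sphere is stably equivalent to the Hopf bundle of a Clifford module. Eschenburg
and Hanke \cite[Section 9]{EH} derived a version for families from Milnor's proof
of Bott periodicity \cite{M}. They consider an oriented Euclidean bundle $V\to X$
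of rank divisible by four. After enough trivial bundles and Hopf bundles have been
added, any vector bundle over $\Sph(\R\oplus V)$ becomes a sum $E\oplus\sL$, where
$E$ comes from $X$ and $\sL$ is the Hopf bundle of a $\Cl(V)$-module bundle. For
arbitrary $V$, Karoubi's Thom isomorphism \cite[IV.5.11]{K} describes the K-theory
of $\Sph(\R\oplus V)$ by Clifford modules. This is again a stable statement.

Here we study the bundles themselves and allow no stabilization. We work over
$\Sph(W)$ for an arbitrary Euclidean bundle $W\to X$ of rank $n+1$, so there is no
condition on $n$, no orientation and no section.

In this generality direct sums do not suffice, even stably (Remark \ref{fail}).
However, $E\oplus\sL$ is the image of an orthogonal projection which depends
affinely on the point of each fibre sphere, and this property does generalize. We
call such bundles \emph{affine}. Over each fibre an affine bundle is the sum of a
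trivial bundle and a Hopf bundle, but the ranks of the summands may jump.

Let $\sE\to\Sph(W)$ have rank $p>\max\{n,15\}$, and let $\tau\in\KO(\Sph^n)$ be its
class over a fibre. Our main result, Theorem \ref{main}, gives an explicit number
$D=D(n,p,\tau)$ such that $\sE$ is isomorphic to an affine bundle if $\dim X\le D$,
and shows that this fails in dimension $D+1$. For $\tau=0$ and large $p$ the first
values are
\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
D&\infty&2p-5&2p-9&p&p-6&p-12&p-28&p-64
\end{array}
\]

If $4\mid n$, the same method produces direct sums. Let $s$ be the rank of the Hopf
bundle of an irreducible module, and let $\lambda=1$ if $8\mid n$ and $\lambda=4$
otherwise. For $\tau\ne0$, Theorem \ref{split} gives $\sE\cong E\oplus\sL$ whenever
\[
\dim X\le\min\{\,p-|\tau|s,\ \lambda(|\tau|+1)-1\,\},
\]
with finitely many exceptional triples $(n,p,\tau)$. This bound is also optimal. In
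smaller dimensions the summands are unique up to isomorphism. The theorem of
\cite{EH} follows by making $|\tau|$ and $p-|\tau|s$ large.

We use Bott periodicity, and several of our tools have well-known ancestors.
Linearization of clutching functions goes back to Atiyah and Bott \cite{AB}.
Deforming a Clifford-linear operator away from its kernel is a technique of Atiyah
and Singer \cite{AS}. Clifford modules of jumping rank appear in the models of
stable KO-theory in \cite{HST,BE}. Our stratification of spaces of gradings is
modelled on the work of Frankel \cite{F} and Miller \cite{Mi} on the classical
groups. Codimension estimates are used for algebraic double loop spaces in
\cite{BV}. For $n\le2$ the value of $D$ can be read off from the clutching
construction and from Bott's cell decomposition of $\Omega\mathrm{SO}_p$ \cite{B}.
We know of no earlier determination for $n\ge3$.

Sections \ref{modules} and \ref{gradings} introduce affine maps, gradings and the
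Bott map. Section \ref{codim} contains a codimension formula, which takes the place
of the index estimates in \cite{EH}. In Section \ref{mapping} we use it to deform
families of maps from a sphere to a Grassmannian into affine maps, and we show that
the resulting range is exact for $n\ge5$. For smaller $n$ the first obstruction
cancels, and Section \ref{low} finds the next one. Section \ref{bundles} applies
these results to sphere bundles.

\section{Clifford modules and affine maps}\label{modules}

Fix $n\ge1$. Let $e_0,\dots,e_n$ be the standard basis of
$\R^{n+1}=\R e_0\oplus\R^n$ and let $\Sph$ be the unit sphere, with points $w=(t,v)$.

A \emph{module} is a finite dimensional Euclidean space $M$ with symmetric
endomorphisms $c(w)$, linear in $w\in\R^{n+1}$, such that $c(w)^2=|w|^2$. Put
$c_i=c(e_i)$, let $M^\pm$ be the eigenspaces of $c_0$, and let
\[
m(M)=\dim M^+=\tfrac12\dim M .
\]
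The complex structures $c_1c_2,\dots,c_1c_n$ make $M^+$ an orthogonal representation
of $\Cl_{n-1}$, and this identifies modules with such representations.

The \emph{Hopf bundle} $\sL(M)\to\Sph$ has fibres $\ker(c(w)-1)$. The \emph{type} of
a bundle over $\Sph$ is its class in $\KO(\Sph)$, and the type $\tau(M)$ of $M$ is
that of $\sL(M)$.

A \emph{grading} of $M$ is a symmetric involution $\eps$ which anticommutes with
$c_1,\dots,c_n$. The gradings form a compact manifold $\cG(M)$ whose components are
symmetric spaces. They are Milnor's spaces from \cite[\S24]{M}, called iterated
centrioles in \cite{EH}. The tangent space at $\eps$ consists of the symmetric
endomorphisms anticommuting with $\eps,c_1,\dots,c_n$. We denote the tangent space at
$c_0$ by $\mathfrak n(M)$ and its dimension by $\nu(M)$.

There are two irreducible modules if $4\mid n$, and one otherwise. Let $s$ be the
value of $m$ on them, and let $a,b$, respectively $a$, be their multiplicities in
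$M$. We recall the following data \cite{ABS}, \cite[\S24]{M}.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
n&s&\text{component of }c_0&\nu(M)&\tau(M)\\ \hline
1&1&\mathrm{SO}_a&a(a-1)/2&a\bmod2\\
2&2&\mathrm{SO}_{2a}/\mathrm U_a&a(a-1)&a\bmod2\\
3&4&\mathrm U_{2a}/\mathrm{Sp}_a&a(2a-1)&0\\
4&4&\Gr_a(\mathbb H^{a+b})&4ab&a-b\\
5&8&\mathrm{Sp}_a&a(2a+1)&0\\
6&8&\mathrm{Sp}_a/\mathrm U_a&a(a+1)&0\\
7&8&\mathrm U_a/\mathrm O_a&a(a+1)/2&0\\
8&8&\Gr_a(\R^{a+b})&ab&a-b
\end{array}
\end{equation}
Replacing $n$ by $n+8$ multiplies $s$ by $16$ and changes nothing else. Every type
occurs, and $M$ is determined by $m(M)$ and $\tau(M)$.

We call a map $\Sph\to\Gr_p(H)$ \emph{affine} if the orthogonal projection $P(w)$ onto
its value at $w$ is an affine function of $w$. We describe such a map by the
involutions
\[
F(w)=2P(w)-1=A+B(w),\qquad B\text{ linear in }w .
\]

\begin{lem}\label{structure}
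The space $U=\im(1-A^2)$ is a module with $c(w)=B(w)(1-A^2)^{-1/2}$. We have
$A|_U\in\mathfrak n(U)$, and $B=0$ on $U^\perp$. The bundle $\im P$ is isomorphic to
$\ker(A-1)\oplus\sL(U)$.
\end{lem}

\begin{proof}
The equations $F(w)^2=F(-w)^2=1$ give $AB(w)=-B(w)A$ and $B(w)^2=1-A^2$ for
$w\in\Sph$. This proves the first two sentences. For the third, use the involutions
$\theta A+(1-\theta^2A^2)^{1/2}c(w)$ on $U$, $0\le\theta\le1$.
\end{proof}

We call $U$ the \emph{support} and $m(U)\le p$ the \emph{Clifford rank} of the map.

\begin{defn}
Fix a type $\tau$. Let $\cM_p$ be the space of continuous maps
$\Sph\to\Gr_p(\R^\infty)$ of type $\tau$. For $0\le r\le p$ let
$\cA_p^r\subset\cM_p$ be the subspace of affine maps of Clifford rank at most $r$.
Define $\delta=\delta(p,r,\tau)$ by
\begin{equation}\label{delta}
\delta+1=\min_M
\begin{cases}
\nu(M)+p+1-m(M)&\text{if }m(M)\le r,\\
\nu(M)&\text{if }m(M)>r,
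\end{cases}
\end{equation}
where $M$ runs over the non-zero modules of type $\tau$. Finally put
\begin{equation}\label{D}
D(n,p,\tau)=
\begin{cases}
\infty&n=1,\\
2p-5&n=2,\\
2p-9&n=3,\\
\max\{p-4|\tau|,-1\}&n=4,\\
\min\{\delta(p,p,\tau),\,p-n-1\}&n\ge5.
\end{cases}
\end{equation}
\end{defn}

These numbers are the same for $\tau$ and $-\tau$. We always have
\begin{equation}\label{gamma}
\delta(p,p,\tau)\ge p-\max_M\,\big(m(M)-\nu(M)\big),
\end{equation}
with equality for large $p$. This gives the values listed in the introduction.

A map is \emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$ and surjective on
$\pi_d$. For $d=-1$ this is no condition. We say that $\cA_p^r\subset\cM_p$ has
\emph{exact range} $d$ if it is $d$-connected and, in case $d<\infty$, some map from a
closed connected $(d+1)$-manifold to $\cM_p$ is not homotopic to a map into $\cA_p^r$.

\section{Gradings and the Bott map}\label{gradings}

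Let $\Lambda\subset\R^\infty$ be an auxiliary module and $N=m(\Lambda)$. We call
$\Lambda$ \emph{large} if it contains each irreducible module sufficiently often. A map
depending on $\Lambda$ is \emph{highly connected} if, for each $d$, it is $d$-connected
for all large $\Lambda$.

For $\eps\in\cG(\Lambda)$ put
\[
A=\tfrac12(c_0+\eps),\qquad C=\tfrac12(c_0-\eps),\qquad
K(\eps)=\ker A,\qquad U(\eps)=\im C .
\]
Then $AC=-CA$ and $A^2+C^2=1$, and $A^2$ commutes with $\eps$ and with all $c_i$. Hence
$K(\eps)\subset U(\eps)$ are submodules.

For an invertible symmetric operator $S$ we write $\sign S=S|S|^{-1}$. Each function
$\psi:[0,1]\to[0,1]$ with $\psi(0)=0$ defines a new grading
\begin{equation}\label{shrink}
\eps^\psi=\sign\big(A+(2\psi(A^2)-1)C\big).
\end{equation}
It agrees with $\eps$ on the eigenspaces of $A^2$ where $\psi=0$, and with $c_0$ on those
where $\psi=1$. The operator $c_0+\eps^\psi$ has the form $f(A^2)A+g(A^2)C$ with $f>0$.
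It follows that
\[
K(\eps^\psi)=K(\eps),\qquad U(\eps^\psi)\subset U(\eps).
\]
Take $\psi=\theta$ on $(0,1]$, for $0\le\theta\le1$. This contracts the set of gradings
with given $K(\eps)=K$ to the grading $\eps_K$ which is $-c_0$ on $K$ and $c_0$ on
$K^\perp$.

With $t^\pm=\max\{\pm t,0\}$ define involutions
\[
G_\eps(t,v)=c(v)+t^+c_0+t^-\eps .
\]
Let $P_\eps=\frac12(1+G_\eps)$ and $\sH_\eps=\im P_\eps$. This is a bundle of rank $N$
over $\Sph$ with fibre $\Lambda^+$ at $e_0$. The bundle $\sH_{\eps_K}$ is the sum of
$\sL(K)$ and a bundle pulled back from a hemisphere. So $\sH_\eps$ has the type of
$K(\eps)$. Let $\cG_\tau(\Lambda)$ be the space of gradings for which this type is $\tau$.

On the upper hemisphere $G_\eps$ is independent of $\eps$. On the lower one it is the
$n$-fold geodesic suspension of $\eps$. Thus $\eps\mapsto\sH_\eps$ is the iterated Bott
map, and we may state the periodicity theorem as follows.

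\begin{thm}[Bott; see {\cite[\S24]{M}}, {\cite[Chapter III]{K}}]\label{bott}
The map $\beta:\eps\mapsto\sH_\eps$ from $\cG_\tau(\Lambda)$ to the space
$\Omega^n_\tau\Gr_N(\R^\infty)$ of based maps of type $\tau$ is highly connected.
\end{thm}

For $u\in\Lambda^+$ we have
$\langle G_\eps(t,v)u,u\rangle=t^+|u|^2+t^-\langle\eps u,u\rangle$. Consequently, if
$u\ne0$,
\begin{equation}\label{zero}
P_\eps(w)u=0\quad\Longleftrightarrow\quad w=-e_0\ \text{ and }\ u\in K(\eps)^+ .
\end{equation}

There is an affine variant of $G_\eps$, namely
\[
F_\eps(t,v)=A+tC+|C|\,c(v).
\]
The three summands anticommute, so $F_\eps^2=1$. The support of $F_\eps$ is $U(\eps)$,
and $F_\eps=c_0$ on $U(\eps)^\perp$.

\begin{lem}\label{linear}
The operators $G^\theta=(1-\theta)G_\eps+\theta F_\eps$, $0\le\theta\le1$, are
invertible. If $u\in\Lambda^+$ is orthogonal to $U(\eps)$, then
$\langle G^\theta u,u\rangle\ge0$.
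\end{lem}

\begin{proof}
We have $G^\theta=xA+tC+\rho\,c(v)$ with $x=(1-\theta)|t|+\theta$ and
$\rho=1-\theta+\theta|C|$. Its square is $x^2A^2+t^2C^2+\rho^2|v|^2$. This equals $1$ on
$\ker A$. It is positive on $(\ker A)^\perp$ if $\theta>0$, and it equals $1$ if
$\theta=0$. For $u$ as in the statement, $\langle G^\theta u,u\rangle=x|u|^2$.
\end{proof}

\section{A codimension formula}\label{codim}

Fix $\tau$ and integers $p>n$ and $0\le r\le p$. For $E\in\Gr_p(\Lambda^+)$, the symbol
$E^\perp$ always denotes the complement of $E$ in $\Lambda^+$. Define
$Z_p\supset Z'_p\supset Z^0_p$ by
\begin{align*}
Z_p&=\cG_\tau(\Lambda)\times\Gr_p(\Lambda^+),\\
Z'_p&=\{(\eps,E): m(K(\eps))\le r,\ K(\eps)^+\cap E^\perp=0\},\\
Z^0_p&=\{(\eps,E): m(U(\eps))\le r,\ U(\eps)^+\subset E\}.
\end{align*}
For large $\Lambda$, the space $Z_p$ is a closed connected real analytic manifold. The
complement of $Z'_p$ is a compact analytic subset, since it is given by rank conditions
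on matrices. We will see that $Z'_p$ serves as a model for $\cA^r_p$.

\begin{prop}\label{strata}
Let $M$ have type $\tau$ and let $m=m(M)$. The set
\[
Z_{M,l}=\{(\eps,E)\in Z_p: K(\eps)\cong M,\ \dim(K(\eps)^+\cap E^\perp)=l\}
\]
is a submanifold of codimension $\nu(M)+l(p-m+l)$. It is empty unless
$\max\{0,m-p\}\le l\le m$, and in that case it is non-empty for large $\Lambda$.
\end{prop}

\begin{proof}
Let $\Gr_M$ be the homogeneous space of submodules $K\subset\Lambda$ isomorphic to $M$.
The gradings with $K(\eps)\cong M$ form a bundle over $\Gr_M$. Its fibre over $K$ is a
contractible open neighbourhood of $c_0$ in $\cG(K^\perp)$. This bundle is embedded in
$\cG(\Lambda)$, because $K$ is recovered from $\eps$ by a spectral projection of $A^2$,
which extends smoothly to nearby gradings.

We compute the codimension at $\eps_K$. A tangent vector of $\cG(\Lambda)$ there has
diagonal blocks in $\mathfrak n(K)$ and $\mathfrak n(K^\perp)$. Its off-diagonal block
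$J:K\to K^\perp$ commutes with $c_0$ and anticommutes with $c_1,\dots,c_n$. Equivalently,
$c_0J$ is a module homomorphism, that is, a tangent vector of $\Gr_M$. So the codimension
is $\dim\mathfrak n(K)=\nu(M)$.

For fixed $\eps$, the condition on $E$ says that the projection $K^+\to E$ has an
$l$-dimensional kernel. This is a Schubert condition of codimension $l(p-m+l)$.
\end{proof}

We use the following standard fact. Its first part is general position. Its second part
holds because a compact real analytic set has a fundamental class mod $2$ \cite{BH}.

\begin{lem}\label{analytic}
Let $S$ be a compact real analytic subset of codimension exactly $j$ in a connected real
analytic manifold $Z$. Then $Z\setminus S\subset Z$ is $(j-1)$-connected. A small
$j$-disc transverse to $S$ at a regular point of top dimension is non-zero in
$H_j(Z,Z\setminus S;\F_2)$.
\end{lem}

\begin{prop}\label{open}
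For large $\Lambda$ the inclusion $Z'_p\subset Z_p$ is $\delta$-connected, and
$H_{\delta+1}(Z_p,Z'_p;\F_2)\ne0$.
\end{prop}

\begin{proof}
The complement is the union of the $Z_{M,l}$ with $m>r$ or $l\ge1$. If $m>r$, the least
codimension is $\nu(M)$, attained at $l=\max\{0,m-p\}$. If $1\le m\le r$, it is
$\nu(M)+p+1-m$, attained at $l=1$. So the complement has codimension $\delta+1$.
\end{proof}

The next proposition will turn relative homology classes into bundles which are not
affine.

\begin{prop}\label{perfect}
The map $H_*(Z'_p;\F_2)\to H_*(Z_p;\F_2)$ is injective.
\end{prop}

\begin{proof}
Write $Z'(r)$ for $Z'_p$ and put $Z'(-1)=\emptyset$. We show by induction on $r$ that
restriction from $Z_p$ to $Z'(r)$ is onto in mod $2$ cohomology. If $Z'(r)\ne Z'(r-1)$,
the difference is the closed submanifold $Z_{M,0}\subset Z'(r)$, where $M$ is the module
of type $\tau$ with $m(M)=r$. Consider the closed manifold
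\[
\hat Z=\{(K,\eps,E)\in\Gr_M\times Z_p: K\subset K(\eps)\}
\]
and its projection $f:\hat Z\to Z_p$. Over $Z'(r)$, the map $f$ is a diffeomorphism onto
$Z_{M,0}$.

Contract $\eps$ to $\eps_K$, and move $E^\perp$ linearly to its projection onto
$(K^+)^\perp$. This deforms $Z_{M,0}$ onto the space of pairs $(K,E)$ with $K^+\subset E$,
which is a Grassmann bundle over $\Gr_M$. By the Leray--Hirsch theorem its cohomology is
generated by $H^*(\Gr_M)$ and the Stiefel--Whitney classes of $E$. Hence every class on
$Z_{M,0}$ extends to $\hat Z$.

By induction it suffices to extend those classes on $Z'(r)$ which vanish on $Z'(r-1)$.
Such a class is the Gysin image of some $y\in H^*(Z_{M,0})$. If $\hat y\in H^*(\hat Z)$
extends $y$, then $f_!\hat y$ is the required extension.
\end{proof}

\section{Deformations of mapping spaces}\label{mapping}

\begin{lem}\label{retract}
The inclusion $Z^0_p\subset Z'_p$ is a weak homotopy equivalence.
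\end{lem}

\begin{proof}
Consider a compact family in $Z'_p$. Let $K_\eta$ be the sum of the eigenspaces of $A^2$
with eigenvalues at most $\eta$. By compactness there is $0<\eta<\frac12$ such that
$m(K_{2\eta})\le r$ and $K_{2\eta}\cap E^\perp=0$ throughout the family.

Choose a continuous $\chi:[0,1]\to[0,1]$ which is $1$ on $[0,\eta]$ and $0$ on
$[2\eta,1]$. Move $E^\perp$ through the spaces $(1-\theta\chi(A^2))E^\perp$,
$0\le\theta\le1$. This does not change the component of a vector orthogonal to
$K_{2\eta}$. So the dimension is constant and we stay in $Z'_p$. At the end
$K_\eta^+\subset E$.

Next move $\eps$ through the gradings $\eps^{\theta\psi}$ of \eqref{shrink}, where $\psi$ is
continuous, $\psi(0)=0$ and $\psi=1$ on $[\eta,1]$. This preserves $K(\eps)$. It ends in
$Z^0_p$, because $U(\eps^\psi)\subset K_\eta$.

At a point of $Z^0_p$ we have $A^2=1$ on $E^\perp$. There the first deformation is constant
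and the second one can only shrink $U(\eps)$. So such points remain in $Z^0_p$.
\end{proof}

If $(\eps,E)\in Z^0_p$, then $F_\eps(w)=1$ on $E^\perp$ for all $w$. Removing this constant
summand defines a map
\[
\alpha:Z^0_p\to\cA^r_p,\qquad \alpha(\eps,E)(w)=\ker(F_\eps(w)-1)\ominus E^\perp .
\]

\begin{lem}\label{lift}
Every map from a finite complex to $\cA^r_p$ lifts up to homotopy through $\alpha$, for all
large $\Lambda$.
\end{lem}

\begin{proof}
The map is a family of involutions $F=A+B(w)$ on some finite dimensional
$H\subset\R^\infty$, with supports $U$. Choose continuous $\psi,\chi:[0,1]\to[0,1]$ with
$\psi(0)=0$ and $\psi=1$ on $[\frac13,1]$, and with $\chi=1$ on $[0,\frac13]$ and $\chi=0$
on $[\frac23,1]$. The square of $A+(1-\theta\psi(A^2))B(w)$ is positive and independent of
$w$. Taking signs therefore gives a homotopy in $\cA^r_p$ from $F$ to a family
$F'=A'+B'(w)$. Its support $U'\subset U$ is a sum of eigenspaces of $A^2$ on which
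$\chi(A^2)=1$.

The operators $\gamma_0=F'(e_0)$ and $\gamma_i=B(e_i)(1-A^2)^{-1/2}$, $1\le i\le n$, are
anticommuting symmetric involutions of $U$. They preserve $U'$, and on $U'$ we have
$B'(e_i)=|B'(e_0)|\gamma_i$ for $i\ge1$.

Let $\cR$ be the Clifford algebra generated by anticommuting involutions $c_0,\dots,c_n$. We
regard it as a module in which the monomials $c_I$ are orthonormal. Let $\gamma_I$ be the
corresponding monomials in the $\gamma_i$. Define isometric embeddings of $U$ and of $H$
into $\cR\otimes H$ by
\[
\iota(u)=2^{-(n+1)/2}\sum_Ic_I\otimes\gamma_I^{-1}u,\qquad
\iota_0(u)=2^{-1/2}(1\otimes u+c_0\otimes\gamma_0u).
\]
Then $\iota\gamma_i=c_i\iota$ for all $i$, and $\iota_0\gamma_0=c_0\iota_0$. For large
$\Lambda$ put
\[
j=\big(\iota\,\chi(A^2),\ \iota_0\,(1-\chi(A^2)^2)^{1/2}\big):
H\to(\cR\otimes H)^2\subset\Lambda .
\]
This is an isometric embedding. It is continuous in the parameter, although $U$ may jump,
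because $\chi$ vanishes near $1$. It satisfies $j\gamma_0=c_0j$ on $H$, and
$j\gamma_i=c_ij$ on $U'$ for all $i$.

Now let $\eps=c_0-2jB'(e_0)j^T$ and $E=j\ker(\gamma_0-1)$. On the submodule $jU'$ the
operator $\eps$ corresponds to $F'(-e_0)$, and on its complement it equals $c_0$. So $\eps$
is a grading with $U(\eps)=jU'$ and $U(\eps)^+\subset E$. On $jU'$ the involution $F_\eps$
corresponds to $F'$. Therefore $(\eps,E)\in Z^0_p$ and
\[
\alpha(\eps,E)(w)=j\ker(F'(w)-1).
\]
Finally, the space of isometric embeddings $H\to\R^\infty$ is contractible, so the family
$j$ can be deformed to the inclusion.
\end{proof}

We also need a model for $\cM_p$. Let $T_p$ be the space of triples $(\eps,E,\phi)$, where
$(\eps,E)\in Z_p$ and $\phi:\Sph\times E^\perp\to\sH_\eps$ is an injective bundle map which
is the inclusion over $e_0$. Put
\[
\kappa:T_p\to\cM_p,\qquad\kappa(\eps,E,\phi)=\sH_\eps\ominus\im\phi .
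\]
By \eqref{zero}, the choice $\phi=P_\eps|_{E^\perp}$ embeds $Z'_p$ into $T_p$.

\begin{lem}\label{model}
\textup{(a)} The projection $T_p\to Z_p$ is $(p-n)$-connected.

\textup{(b)} The map $\kappa$ is highly connected.

\textup{(c)} The restriction $\kappa|_{Z^0_p}$ is homotopic to $\alpha$ in $\cM_p$.
\end{lem}

\begin{proof}
(a) The projection is a fibre bundle. Its fibre is the space of based sections of a bundle
over $\Sph$ with $(p-1)$-connected fibre $\mathrm O_N/\mathrm O_p$. So it is
$(p-n-1)$-connected.

(b) Both spaces fibre over Grassmannians, by $E$ and by evaluation at $e_0$. The map
$\kappa$ covers the highly connected inclusion $\Gr_p(\Lambda^+)\subset\Gr_p(\R^\infty)$, so
we may fix $E$. Let $\mathcal P$ be the space of pairs $(\sH,\phi)$ with
$\sH\in\Omega^n_\tau\Gr_N(\R^\infty)$ and $\phi$ as above. The fibre of $T_p$ is the
pull-back along $\beta$ of the fibration $(\sH,\phi)\mapsto\sH$. By Theorem \ref{bott} its
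map to $\mathcal P$ is highly connected. The map $(\sH,\phi)\mapsto\sH\ominus\im\phi$ is a
fibration from $\mathcal P$ to $\Omega^n_\tau\Gr_p(\R^\infty)$. Its fibre over $\sE$
consists of the based injections of $\Sph\times E^\perp$ into the complement of $\sE$ in
$\R^\infty$, and this space is weakly contractible.

(c) In the definition of $\kappa$, replace $P_\eps$ by the positive spectral projection of
$G^\theta$. By Lemma \ref{linear} it remains injective on $E^\perp$. At $\theta=1$ we obtain
$\alpha$.
\end{proof}

\begin{prop}\label{reduce}
If $Z'_p\subset T_p$ is $d$-connected for all large $\Lambda$, then
$\cA^r_p\subset\cM_p$ is $d$-connected. If moreover $H_{d+1}(T_p,Z'_p;\F_2)\ne0$ for all
large $\Lambda$, then it has exact range $d$.
\end{prop}

\begin{proof}
By Lemmas \ref{retract} and \ref{model}, the composition $Z^0_p\to\cA^r_p\subset\cM_p$ is
$d$-connected. This gives surjectivity on $\pi_i$ for $i\le d$. Let $i<d$, and consider an
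$i$-sphere in $\cA^r_p$ which bounds a disc in $\cM_p$. By Lemma \ref{lift} it lifts to
$Z^0_p$ up to homotopy. The lift bounds a disc there, so the sphere bounds one in $\cA^r_p$.

For the second claim use coefficients $\F_2$. The space $\cM_p$ fibres over
$\Gr_p(\R^\infty)$ with fibre equivalent to a component of $\Omega^{n-1}\mathrm O_p$, so
$H_{d+1}(\cM_p)$ is finite dimensional. By Thom's theorem \cite{T} it is spanned by the
images of finitely many closed connected manifolds. Suppose that all of these could be
deformed into $\cA^r_p$. By Lemma \ref{lift}, $H_{d+1}(Z'_p)\to H_{d+1}(T_p)$ would be onto
for large $\Lambda$. The map $H_d(Z'_p)\to H_d(T_p)$ is injective by Proposition
\ref{perfect}. Hence $H_{d+1}(T_p,Z'_p)=0$, a contradiction.
\end{proof}

\begin{thm}\label{maps}
Let $p>n$, $0\le r\le p$ and $\delta=\delta(p,r,\tau)$. The inclusion $\cA^r_p\subset\cM_p$
is $\min\{\delta,p-n-1\}$-connected, and so is $Z'_p\subset T_p$ for large $\Lambda$. If
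$\delta<p-n$, then $\cA^r_p\subset\cM_p$ has exact range $\delta$.
\end{thm}

\begin{proof}
In $Z'_p\subset T_p\to Z_p$, the composition is $\delta$-connected and the second map is
$(p-n)$-connected. This gives the connectivity of the first map. If $\delta<p-n$, then
$H_{\delta+1}(T_p,Z'_p;\F_2)$ maps onto $H_{\delta+1}(Z_p,Z'_p;\F_2)$, which is non-zero by
Proposition \ref{open}. Now apply Proposition \ref{reduce}.
\end{proof}

\begin{prop}\label{high}
Let $p>\max\{n,15\}$. Assume that $n\ge5$, or that $n=4$ and $|\tau|\ge2$. Then
$\cA^p_p\subset\cM_p$ has exact range $D(n,p,\tau)$.
\end{prop}

\begin{proof}
By \eqref{delta}, we have $\delta<p-n$ as soon as some module of type $\tau$ satisfies
\begin{equation}\label{test}
m-\nu>n\qquad\text{and}\qquad\nu\le p-n .
\end{equation}
In that case Theorem \ref{maps} applies. We consult \eqref{table}, assuming $\tau\ge0$ if
$4\mid n$.

For $n=4,8$ and $\tau\ge2$, take $(a,b)=(\tau,0)$. If $n=4$, all other modules of this type
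have $m-\nu=4-4(a-1)(b-1)\le4$, so $\delta=\max\{p-4\tau,-1\}=D$. For $n=8$ and $\tau\le1$,
take $(a,b)=(\tau+1,1)$. For $n=5,6,7$ take $a=2$, which gives $m=16$ and $\nu=10,6,3$.

For $n\ge9$ take the smallest non-zero module $M$ of type $\tau$. It has $m\ge s>n+4$ and
$\nu\le4$, and $\nu=0$ unless $\tau=0$. So \eqref{test} holds unless $\tau=0$ and
$p-n<\nu(M)$.

In this remaining case $\delta\ge p-n$, so $D=p-n-1$, and we need a counterexample in
dimension $p-n$. Let $X=\Sph^{p-n}$, and pull back the tangent bundle of $\Sph^p$ along the
collapse map $X\times\Sph\to X\wedge\Sph=\Sph^p$. The result $\sE$ is non-trivial. Indeed,
$\Sph^p$ is not parallelizable \cite{BM}, and the collapse map induces an injection on based
homotopy classes, by the Puppe sequence.

Suppose that the classifying map $X\to\cM_p$ of $\sE$ deforms into $\cA^p_p$. Then it lifts
to the open set $Z'_p$. As $\dim X<\nu(M)$, Proposition \ref{strata} allows us to arrange
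$K(\eps)=0$ everywhere. By Lemma \ref{retract} with $r=0$, the bundle $\sE$ is then pulled
back from $X$. But $\sE$ is trivial over $X\times\{e_0\}$, a contradiction.
\end{proof}

\section{Spheres of dimension at most four}\label{low}

In this section $r=p$. Thus $Z'_p$ is defined by the single condition
$K(\eps)^+\cap E^\perp=0$.

\begin{prop}\label{one}
For $n=1$ the inclusion $\cA^p_p\subset\cM_p$ is a weak equivalence.
\end{prop}

\begin{proof}
Here $Z^0_p$ is a bundle over $\Gr_p(\Lambda^+)$ with fibre $\cG_\tau(E\oplus c_1E)$, a
component of $\mathrm O_p$. By Lemma \ref{linear}, $\alpha$ is homotopic on this fibre to the
clutching equivalence $\mathrm O_p\to\Omega\Gr_p(\R^\infty)$. So $Z^0_p\to\cM_p$ is highly
connected. The same then holds for $Z'_p\subset T_p$, and Proposition \ref{reduce} applies.
\end{proof}

From now on let $2\le n\le4$ and $p\ge16$, and let $|\tau|\le1$ if $n=4$. Every module of
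type $\tau$ has $m-\nu\le n$. By \eqref{gamma} and Theorem \ref{maps},
\begin{equation}\label{start}
Z'_p\subset T_p\quad\text{is $(p-n-1)$-connected.}
\end{equation}
We improve this by comparing the ranks $p$ and $p+1$. Put
\[
k=p+1-n,\qquad h=2p+3+\min_M\big(\nu(M)-2m(M)\big),
\]
where $M$ runs over the modules of type $\tau$. By \eqref{table}, $h$ equals $2p-3$, $2p-7$,
$2p-13$ for $n=2,3,4$. Writing $D=D(n,p,\tau)$, we obtain
\begin{equation}\label{numbers}
h\le2k-1,\qquad D=h-2\ \text{ for }n\le3,\qquad D+1\le h-2\ \text{ for }n=4 .
\end{equation}

Call $u\in\Lambda^+$ \emph{free} if the $2^n$ vectors $c_Iu$, $I\subset\{1,\dots,n\}$, are
linearly independent. They then span a submodule $M_u$ with $M_u^+\cong\Cl_{n-1}$. Recall
that $\Cl_{n-1}$ is $\mathbb C$, $\mathbb H$, $\mathbb H\oplus\mathbb H$ for $n=2,3,4$. So
for $n\le3$ every $u\ne0$ is free. For $n=4$ a vector is free unless it lies in one of the
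two isotypic summands of $\Lambda$. We have $\nu(M_u)=0,1,4$ for $n=2,3,4$, and hence
\begin{equation}\label{coincidence}
n+\nu(M_u)=m(M_u).
\end{equation}

\begin{lem}\label{trans}
If $u$ is free, the section $(\eps,w)\mapsto P_\eps(w)u\in\sH_\eps(w)$ is transverse to
zero.
\end{lem}

\begin{proof}
At a zero we have $w=-e_0$, and $\eps=-c_0$ on $M_u$, by \eqref{zero}. The section is smooth
near this point, and its derivative is
$(\dot\eps,\dot v)\mapsto\frac12(\dot\eps+c(\dot v))u$. The target is
\[
\ker(\eps-1)=M_u^-\oplus\big(\ker(\eps-1)\cap M_u^\perp\big).
\]
If $\dot\eps\in\mathfrak n(M_u)$, then
$|(\dot\eps+c(\dot v))u|^2=|\dot\eps u|^2+|\dot v|^2|u|^2$, and $\dot\eps u=0$ forces
$\dot\eps=0$. So $\mathfrak n(M_u)\oplus\R^n$ injects into $M_u^-$. By \eqref{coincidence}
it maps onto $M_u^-$.

Given $y$ in the second summand, define $J:M_u\to M_u^\perp$ by $J(c_Iu)=(-1)^{|I|}c_Iy$.
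This anticommutes with $\eps,c_1,\dots,c_n$. Thus $\dot\eps=J+J^T$ is a tangent vector with
$\dot\eps u=y$.
\end{proof}

Let $\Theta\subset Z_p$ be the set where $K(\eps)^+\cap E^\perp$ contains a non-zero vector
which is not free. It is empty for $n\le3$. For $n=4$ it is a compact analytic set, and
\begin{equation}\label{theta}
\operatorname{codim}\Theta=p+1-4|\tau|=D+1 .
\end{equation}
To see this, let $K(\eps)$ have multiplicities $(a,b)$ with $a\ge1$. The locus where
$E^\perp$ meets its first isotypic summand has codimension
$4ab+\max\{p+1-4a,0\}\ge p+1+4a(b-1)$. The other summand is symmetric. Since
$|a-b|=|\tau|\le1$, the minimum is attained at $(1,1)$ if $\tau=0$, and at an irreducible
module otherwise.

Let $\tilde Z$ be the space of triples $(\eps,E,\xi)$ with $(\eps,E)\in Z_p$ and
$\xi\in E^\perp$ a unit vector. Put $E'=E\oplus\R\xi$. Then $\tilde Z$ is a sphere bundle
over $Z_p$ and, via $E'$, over $Z_{p+1}$. Define open subsets
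$Y_0\subset Y_1\subset Y$ of $\tilde Z$ as follows. The set $Y$ is the preimage of
$Z'_{p+1}$, the set $Y_1$ is obtained from $Y$ by removing the preimage of $\Theta$, and
$Y_0$ is the preimage of $Z'_p$. Put $\Sigma=Y_1\setminus Y_0$.

Let $\tilde T$ be the space of quadruples $(\eps,E,\xi,\phi)$, where $\phi$ is as in the
definition of $T_p$ but need only be injective on $E'^\perp$. Let
$\tilde T_0\subset\tilde T$ be the subset where $\phi$ is injective on $E^\perp$. The choice
$\phi=P_\eps|_{E^\perp}$ embeds $Y$ into $\tilde T$, with $Y\cap\tilde T_0=Y_0$. We record
two facts.
\begin{itemize}
\item[(i)] The pair $(\tilde T_0,Y_0)$ is a bundle over $(T_p,Z'_p)$ whose fibre is a sphere
of large dimension.
\item[(ii)] Forgetting $\phi(\xi)$ fibres $\tilde T$, with contractible fibres, over the
pull-back of $T_{p+1}$ to $\tilde Z$. So $Y\subset\tilde T$ is as connected as
$Z'_{p+1}\subset T_{p+1}$, and $\tilde T\to Z_p$ is $k$-connected by Lemma \ref{model}(a).
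\end{itemize}

Over $\tilde T\times\Sph$ we have the bundle $\sE'=\sH_\eps/\phi(E'^\perp)$ of rank $p+1$
and its section $\sigma=[\phi(\xi)]$. By \eqref{zero}, the zero set of $\sigma$ in
$Y_1\times\Sph$ is $\Sigma\times\{-e_0\}$. At a zero there is a free vector
$u\in\xi+E'^\perp$ which lies in $K(\eps)$. As long as $E$ and $\xi$ are fixed, we have
$\sigma=[P_\eps u]$. By Lemma \ref{trans}, $\sigma$ is therefore transverse to zero on
$Y_1\times\Sph$. In particular $\Sigma\subset Y_1$ is a closed submanifold of
codimension $k$.

Unless coefficients are shown, homology is now taken with arbitrary local coefficients
on $\tilde T$.

\begin{lem}\label{sigma}
For large $\Lambda$ we have $H_j(\tilde T,\Sigma)=0$ for $j<h-k$. If $n\le3$, then
$H_{h-k}(\tilde T,\Sigma;\F_2)\ne0$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the manifold of pairs $(E,u)$ with $u\in E^\perp$ a free unit vector.
The vectors which are not free have large codimension, so
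$\mathcal B\to\Gr_p(\Lambda^+)$ is highly connected. Put
\[
\hat\Sigma=\{(\eps,E,u)\in\cG_\tau(\Lambda)\times\mathcal B: u\in K(\eps)\}.
\]
This is a bundle over $\mathcal B$ with fibre $\cG_{\tau-\tau(M_u)}(M_u^\perp)$. Under
$\beta$, the inclusion of this fibre into $\cG_\tau(\Lambda)$ corresponds to adding the fixed
bundle $\sL(M_u)$. It is highly connected by Theorem \ref{bott}, and hence so is
$\hat\Sigma\to Z_p$. By \eqref{zero} and Lemma \ref{trans},
\[
\dim\hat\Sigma=\dim Z_p+(N-p-1)+n-N=\dim Z_p-k .
\]

Let $\Sigma_1\subset\hat\Sigma$ be the open set where $K(\eps)^+\cap E^\perp=\R u$. A point
of $\Sigma$ is a point of $\Sigma_1$ together with a unit vector $\xi\in E^\perp$ such that
$\langle\xi,u\rangle>0$. So $\Sigma\simeq\Sigma_1$. With (ii) we obtain
\[
H_j(\tilde T,\Sigma)\cong H_j(\hat\Sigma,\Sigma_1)\qquad\text{for }j\le k-1 .
\]
By \eqref{numbers} this includes $j=h-k$.

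For $l\ge\max\{2,m-p\}$, the part of $\hat\Sigma$ over $Z_{M,l}$ has codimension at least
\[
\nu+l(p-m+l)-(l-1)-k=(2p+3+\nu-2m)+(l-2)(l+p-m+1)-k\ \ge\ h-k .
\]
For $n\le3$ the manifold $\hat\Sigma$ is compact, and $\hat\Sigma\setminus\Sigma_1$ is an
analytic subset. Its codimension is exactly $h-k$, as one sees by taking $l=2$ and a module
minimizing $\nu-2m$. General position and Lemma \ref{analytic} finish the proof.
\end{proof}

Let $Q_*$ be the homology of $C_*(\tilde T)/(C_*(\tilde T_0)+C_*(Y_1))$. There are long exact
sequences
\begin{gather}
\cdots\to H_i(Y_1,Y_0)\xrightarrow{\,g_i\,}H_i(\tilde T,\tilde T_0)\to Q_i\to
H_{i-1}(Y_1,Y_0)\to\cdots,\label{seqa}\\
\cdots\to H_i(\tilde T_0,Y_0)\to H_i(\tilde T,Y_1)\to Q_i\to
H_{i-1}(\tilde T_0,Y_0)\to\cdots.\label{seqb}
\end{gather}

\begin{lem}\label{Q}
For large $\Lambda$ we have $Q_i=0$ for $i<h$. If $n\le3$, then $Q_h\ne0$ with coefficients
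$\F_2$.
\end{lem}

\begin{proof}
The section $\sigma$ has no zeros over $\tilde T_0\times\Sph$ or over
$\tilde T\times\{e_0\}$. Its relative Euler class is an element
\[
e\in H^{p+1}\big((\tilde T,\tilde T_0)\times(\Sph,e_0)\big)=H^k(\tilde T,\tilde T_0),
\]
with coefficients in the orientation system of $E'$. Cap product with $e$ twists
coefficients by this system, which we suppress from the notation.

In the fibration of (ii), the fibre of $\tilde T$ is contractible and that of $\tilde T_0$ is
homotopy equivalent to $\Omega^n\Sph^p$. By Freudenthal's theorem, the only integral homology
of this pair of fibres in degrees at most $2k-2$ is $\mathbb Z$ in degree $k$. The class $e$
counts zeros, so it restricts to a generator. By the Serre spectral sequence,
\[
\cap\,e:H_i(\tilde T,\tilde T_0)\to H_{i-k}(\tilde T)
\]
is bijective for $i\le2k-2$ and onto for $i=2k-1$.

By transversality, $e$ restricts on $(Y_1,Y_0)$ to the Thom class of $\Sigma$. So the Thom
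isomorphism identifies $(\cap\,e)\circ g_i$ with $H_{i-k}(\Sigma)\to H_{i-k}(\tilde T)$.
Since $h\le2k-1$, Lemma \ref{sigma} shows that $g_i$ is injective for $i\le h-2$ and onto for
$i\le h-1$. For $n\le3$ and coefficients $\F_2$, it also shows that $g_{h-1}$ is not
injective or $g_h$ is not onto. Now use \eqref{seqa}.
\end{proof}

\begin{prop}\label{small}
Let $2\le n\le4$ and $p\ge16$, and let $|\tau|\le1$ if $n=4$. Then $\cA^p_p\subset\cM_p$ has
exact range $D(n,p,\tau)$.
\end{prop}

\begin{proof}
We verify the two hypotheses of Proposition \ref{reduce}. By Lemma \ref{Q} and \eqref{seqb},
\begin{equation}\label{iso}
H_i(\tilde T_0,Y_0)\cong H_i(\tilde T,Y_1)\qquad\text{for }i\le h-2 .
\end{equation}

\emph{Connectivity.} Let $d\le D$ and suppose that $Z'_{p+1}\subset T_{p+1}$ is
$d$-connected. Then so is $Y_1\subset\tilde T$, by (ii) and \eqref{theta}. By \eqref{numbers}
and \eqref{iso}, $H_i(\tilde T_0,Y_0)=0$ for $i\le d$. The spaces $Y_0$, $\tilde T_0$ and
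$\tilde T$ all have the fundamental group of $Z_p$, by \eqref{start}, (i), (ii) and Lemma
\ref{model}(a). The Hurewicz theorem for the universal covers shows that
$Y_0\subset\tilde T_0$ is $d$-connected. By (i), so is $Z'_p\subset T_p$.

Now take $d=D(n,p,\tau)$. By \eqref{start}, $Z'_{p'}\subset T_{p'}$ is $d$-connected for some
$p'>p$. Since $D$ increases with the rank, we can descend from $p'$ to $p$.

\emph{Non-vanishing.} Use coefficients $\F_2$. By (i) we must show that
$H_{D+1}(\tilde T_0,Y_0)\ne0$.

For $n\le3$ we have $Y_1=Y$ and $D(n,p+1,\tau)=h$. So $H_h(\tilde T,Y_1)=0$ by the first
part. By \eqref{seqb}, the non-zero group $Q_h$ injects into $H_{h-1}(\tilde T_0,Y_0)$, and
$h-1=D+1$.

For $n=4$ choose a small $(D+1)$-disc in $Z_p$, transverse to $\Theta$ at a regular point of
top dimension. The strata $Z_{M,l}$ with $l\ge2$ have codimension at least $h+1>D+1$, so we
can choose the disc to avoid them. It then lifts to $Y$: at the centre let $\xi$ span
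$K(\eps)^+\cap E^\perp$, extend $\xi$ continuously, and shrink the disc if necessary. The lift
is non-zero in $H_{D+1}(\tilde T,Y_1)$, because its image in
$H_{D+1}(Z_p,Z_p\setminus\Theta)$ is non-zero by Lemma \ref{analytic}. Conclude with
\eqref{numbers} and \eqref{iso}.
\end{proof}

\section{Vector bundles over sphere bundles}\label{bundles}

Let $W\to X$ be a Euclidean bundle of rank $n+1$ over a connected finite CW-complex, and let
$\pi:\Sph(W)\to X$ be its sphere bundle. The \emph{type} of a vector bundle over $\Sph(W)$ is
the type of its restriction to a fibre. It is well defined up to sign.

\begin{defn}
An \emph{affine bundle} over $\Sph(W)$ is the image of a continuous family of orthogonal
projections $P(w)$, $w\in\Sph(W)$, on a fixed Euclidean space, such that $P$ is affine on each
fibre. Its \emph{Clifford rank} is the maximum of the Clifford ranks over the fibres. Two
affine bundles are \emph{affinely homotopic} if they are the ends of an affine bundle over
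$\Sph(W)\times[0,1]$, after enlarging the Euclidean space.
\end{defn}

\begin{lem}\label{sections}
Suppose that $\cA^r_p\subset\cM_p$ is $d$-connected. If $\dim X\le d$, every bundle of rank
$p$ and type $\pm\tau$ over $\Sph(W)$ is isomorphic to an affine bundle of Clifford rank at
most $r$. If $\dim X<d$, any two such affine bundles which are isomorphic are joined by an
affine homotopy of Clifford rank at most $r$.
\end{lem}

\begin{proof}
Take the union of the spaces $\cM_p$ for $\tau$ and $-\tau$, and likewise for $\cA^r_p$. The
group $\mathrm O_{n+1}$ acts on this pair by precomposition, so $W$ has an associated pair of
bundles over $X$. A classifying map $\Sph(W)\to\Gr_p(\R^\infty)$ is a section of the larger
bundle. It is affine of Clifford rank at most $r$ if and only if it lies in the smaller one.

The pair is trivial over the characteristic disc of each cell. Hence the section can be
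deformed into the smaller bundle cell by cell up to dimension $d$, relative to any subcomplex
over which it already lies there. Apply this to $X$, and to $X\times[0,1]$ relative to its
ends.
\end{proof}

We arrive at the main result.

\begin{thm}\label{main}
Let $n\ge1$, $p>\max\{n,15\}$ and $\tau\in\KO(\Sph^n)$, and let $D=D(n,p,\tau)$ be given by
\eqref{D}.
\begin{itemize}
\item[(a)] Let $W\to X$ be any Euclidean bundle of rank $n+1$. If $\dim X\le D$, every vector
bundle of rank $p$ and type $\pm\tau$ over $\Sph(W)$ is isomorphic to an affine bundle. If
$\dim X<D$, this affine bundle is unique up to affine homotopy.
\item[(b)] If $n\ge2$, there are a closed connected manifold $X$ of dimension $D+1$ and a
vector bundle of rank $p$ and type $\tau$ over $X\times\Sph^n$ which is not isomorphic to any
affine bundle.
\end{itemize}
\end{thm}

\begin{proof}
By Propositions \ref{high}, \ref{one} and \ref{small}, the inclusion $\cA^p_p\subset\cM_p$
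has exact range $D$. Part (a) follows from Lemma \ref{sections}. Part (b) follows because
homotopy classes of maps $X\to\cM_p$ are isomorphism classes of bundles of rank $p$ and type
$\tau$ over $X\times\Sph^n$.
\end{proof}

We turn to direct sums. A \emph{module bundle} is a Euclidean bundle $U\to X$ with symmetric
endomorphisms $c(w)$, continuous and fibrewise linear in $w\in W$, such that $c(w)^2=|w|^2$.
Its Hopf bundle $\sL(U)\to\Sph(W)$ has fibres $\ker(c(w)-1)$. We call $U$ \emph{pure} if each
fibre is a multiple of one irreducible module.

\begin{thm}\label{split}
Let $4\mid n$. Put $\lambda=1$ if $8\mid n$ and $\lambda=4$ otherwise. Let $\tau\ne0$ and
$p=q+|\tau|s$ with $q\ge0$, and put
\[
d=\min\{\,q,\ \lambda(|\tau|+1)-1\,\}.
\]
Exclude the finitely many cases in which $n\in\{4,8\}$, $|\tau|=1$ and $q<2\lambda$.
\begin{itemize}
\item[(a)] If $\dim X\le d$, every vector bundle $\sE\to\Sph(W)$ of rank $p$ and type
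$\pm\tau$ has the form
\[
\sE\cong\pi^*E\oplus\sL(U)
\]
for a vector bundle $E\to X$ and a pure module bundle $U\to X$. If $\dim X<d$, then $E$ and
$U$ are unique up to isomorphism.
\item[(b)] There are a closed connected manifold $X$ of dimension $d+1$ and a vector bundle
of rank $p$ and type $\tau$ over $X\times\Sph^n$ which has no such decomposition.
\end{itemize}
In the excluded cases \textup{(a)} holds with $q-1$ in place of $d$.
\end{thm}

\begin{proof}
We may assume $\tau>0$. Put $r=\tau s$. The only module of type $\tau$ with $m\le r$ has
multiplicities $(\tau,0)$, and it has $\nu=0$. The next one has multiplicities $(\tau+1,1)$
and $\nu=\lambda(\tau+1)$. So $\delta(p,r,\tau)=d$.

We have $r>n$ unless $n\in\{4,8\}$ and $\tau=1$, in which case $r=n$. Hence $d<p-n$ outside
the excluded cases, and $\cA^r_p\subset\cM_p$ has exact range $d$ by Theorem \ref{maps}. In the
excluded cases with $q\ge1$ it is $(q-1)$-connected, and for $q=0$ there is nothing to prove.

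Consider an affine bundle of type $\pm\tau$ and Clifford rank at most $r$. Over each point its
support $U$ is pure, so $\mathfrak n(U)=0$. By Lemma \ref{structure}, $A$ has only the
eigenvalues $0$ and $\pm1$. Thus $E=\ker(A-1)$ and $U=\ker A$ are bundles over $X$, and the
affine bundle equals $\pi^*E\oplus\sL(U)$. Conversely, any such sum becomes affine of Clifford
rank $r$ when $E\oplus U$ is embedded into a trivial bundle.

Existence and (b) now follow as before. For uniqueness, Lemma \ref{sections} joins two
decompositions by a vector bundle and a module bundle over $X\times[0,1]$, whose ends are
isomorphic.
\end{proof}

\begin{rem}\label{fail}
If $4\nmid n$, direct sums do not suffice even stably, and even for trivial $W$. For
$n\equiv1,2,3,5,6,7\bmod8$ take $X=\Sph^i$ with $i=3,7,1,3,3,3$. Module bundles over $X$
correspond to vector bundles over $\R,\mathbb C,\mathbb H,\mathbb H,\mathbb C,\R$
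respectively, and over these spheres all such bundles are stably trivial. So Hopf bundles and
pull-backs from $X$ have no component in the summand $\KO(\Sph^{n+i})$ of
$\mathrm{KO}(X\times\Sph^n)$. This summand is non-zero.
\end{rem}

\begin{disc}
Let $W=\R\oplus V$ with $V$ oriented of rank divisible by four. A module bundle $U$ is a
$\Cl(V)$-module bundle via $\mu(v)=c(v)c_0$, and $\sL(U)$ is obtained by clutching $U^+$ to
$U^-$ with $\mu$. The bundle $U$ is pure if and only if $c_0$ is plus or minus the volume
element. The plus sign gives the Hopf bundles of \cite{EH}, and we declare their type to be
positive. Adding Hopf bundles of $\Cl(V)$, graded by the volume element, makes $\tau$
arbitrarily large. Adding trivial bundles then does the same for $q$. So Theorem \ref{split}
implies both the existence and the stable uniqueness in the main theorem of \cite{EH}, and it
specifies how much stabilization suffices.

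The assumption $p\ge16$ was needed only for $2\le n\le8$. For the finitely many pairs with
$2\le n\le8$ and $n<p\le15$, Theorem \ref{maps} still gives the range $\min\{\delta,p-n-1\}$,
but we have proved it to be exact only when $\delta<p-n$. We have also not determined the exact
range in the excluded cases of Theorem \ref{split}. For $p\le n$, bundles over a single fibre
are governed by unstable homotopy groups of $\mathrm O_p$, and we make no claim.
\end{disc}

\end{document}
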